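# Minimizing Comparison-free Pebbles by Counting Calls

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, elementary proof of the pebble minimization theorem of Nguyễn, Noûs and Pradic: a comparison-free polyregular function has rank at most $k$ if and only if its output length is $O(n^{k+1})$, if and only if it is a regular function of a fixed "$(k+1)$-th power" of its input. Earlier proofs rely on Ramsey's theorem or on factorization forests. Here it suffices to compare the number of calls to each subroutine with one threshold, and to observe that a long path in a finite graph repeats an edge.

We also obtain the inputs that witness the growth rate, and the computability of the rank. Closure under composition, an ingredient of the original proof, becomes a corollary.

## 1 Introduction

A two-way finite transducer produces outputs of at most linear length. Nesting such machines, as pebble transducers do, gives the *polyregular functions* [2], and $d$ levels of nesting allow outputs of length $O(n^d)$. The *pebble minimization* question asks whether, conversely, growth $O(n^d)$ can always be realized with $d$ levels. We recall three answers.

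- For *general pebble transducers* the answer is negative [3, 9], contrary to a claim in [10].
- For *comparison-free polyregular* (cfp, or *polyblind*) functions (§2.2), where a subroutine does not know the position from which it was called, it is positive. This is the main theorem of Nguyễn, Noûs and Pradic [11, Theorem 7.1], who also characterize each level by a power function. Their proof combines Ramsey's theorem, a dichotomy lemma on factorizations, and an induction that maintains several factorizations from which disjoint factors are finally selected. The characterization by powers further uses closure under composition, which has its own proof through monoids of register assignments.
- Douéneau-Tabot [6] gave a second, effective proof of the equivalence between nesting depth and growth, and extended it to "last pebble" transducers. It is the simplest earlier proof that we know of. It removes one level at a time. To do so, it computes a factorization forest [13] of the input by a rational function, consults it through lookaround, and derives a pumping pattern from independent nodes of the forest.

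**A proof by counting calls.** We prove all of [11, Theorem 7.1] without idempotents, Ramsey's theorem, factorization forests or lookaround (§3). A cfp function is a finite tree of subroutines, all reading the same input. On a given input, say that a subroutine is *heavy* if one run of its parent calls it more than $B$ times, for a suitable constant $B$. Let $D$ be the largest number of heavy subroutines on a branch that is actually executed. Then:

- the growth is at least $n^D$, because each heavy subroutine yields a cycle in a finite graph, and all these cycles can be inserted $n$ times into one path;
- $\max(D,1)$ levels suffice, because boundedly many calls amount to a concatenation, which costs no level.

This treats all levels at once. Apart from this argument, we need only two direct simulations of two-way transducers and the textbook facts of §2.1. No result of [11] is used. Closure under composition then follows in a few lines (§4).

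**Earlier work.** The theorems are due to [11], and effectivity to [6]; the contribution here is the proof. Several of its ingredients are borrowed.

- Inlining boundedly many calls is an idea of [10, Claim 22], also used in [6, 11]. We cut the output at those calls as in [11, Appendix F].
- The simulation in Lemma 3.2(b) and the decomposition of powers in §4 follow [11, Appendix G]. Lemma 3.3 uses Shepherdson's tables [12], much as the analysis of pebble transducers in [11, Appendix D] does.
- Trees of subroutines appear in [6], and the description of output lengths by sums of products in [5].
- Inserting cycles into a path is the classical argument behind Parikh-style and simultaneous unboundedness results for finite automata. It takes over the role played in [6] by the duplication of subtrees of a forest.

Gallot, Lhote and Nguyễn [8] study polynomial growth through the ambiguity of automata. They minimize the dimension of logical interpretations, which is a different parameter.

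## 2 Preliminaries

**Notations.** Alphabets are finite, and $\varepsilon$ is the empty word. For a word $w$, we denote its length by $|w|$, its $j$-th letter by $w[j]$, and its number of occurrences of $c$ by $|w|_c$. The *concatenation* of two functions is $f\cdot g: w\mapsto f(w)g(w)$. A *regular conditional* is a function that equals $f$ on some regular language and $g$ on its complement.

### 2.1 Regular functions

A *two-way deterministic finite transducer* (2DFT) has finitely many states and one head on the tape $\triangleright w\triangleleft$, initially on $\triangleright$. At each step, depending on its state and the scanned symbol, it prints a word, changes state and moves one cell. It never leaves the tape, and may halt only on $\triangleleft$. A total function computed by a 2DFT is *regular*. This agrees with the definition by copyless streaming string transducers used in [11]; see [1, 7].

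We assume that *nothing is printed on an end marker unless the input is empty*, since such printing can be done on the neighbouring letter.

An *entry* of a 2DFT is a pair of a state and a side (left or right). The *exit table* of a non-empty word $z$ records, for each entry, what happens when the machine starts in that state at that end of $z$: either the state and side in which it first leaves $z$, or the fact that it never does.

The following facts are standard. Their reasons are recalled in Appendix A.

**Fact 2.1** (Shepherdson [12]; see also [6, §2])**.** *For every 2DFT computing a total function on $\Gamma^*$, there is a morphism $\mu$ from $\Gamma^*$ onto a finite monoid $M$ such that:*

- *(a) the exit table of a non-empty word $z$ depends only on $\mu(z)$;*
- *(b) on the tape $\triangleright uav\triangleleft$, the word printed while the head is on the displayed letter $a$ depends only on $(\mu(u),a,\mu(v))$.*

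**Fact 2.2.** *A regular function $g$ satisfies $|g(w)|=O(|w|)$, and $g^{-1}(K)$ is regular for every regular language $K$. Regular functions are closed under concatenation, regular conditionals, and postcomposition with one-way deterministic transducers.*

### 2.2 Comparison-free polyregular functions

**Definition 2.3** ([11])**.** For $h:\Gamma^*\to I^*$ and $f_i:\Gamma^*\to\Sigma^*$ ($i\in I$), *composition by substitution* is given by
$$\mathrm{CbS}(h,(f_i)_{i\in I})(w)=f_{i_1}(w)\cdots f_{i_m}(w),\qquad\text{where } h(w)=i_1\cdots i_m .$$
The *cfp functions* are those generated from regular functions by $\mathrm{CbS}$.

A function has *rank at most $0$* if it is regular. It has *rank at most $k+1$* if it equals $\mathrm{CbS}(h,(f_i)_i)$ with $h$ regular and every $f_i$ of rank at most $k$. The least such bound is written $\mathrm{rk}(f)$.

Rank at most $k$ implies rank at most $k+1$: take for $h$ a constant one-letter word. In terms of machines, rank at most $k$ means $k+1$ comparison-free pebbles [11, §5], but we shall not need this.

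**Definition 2.4** ([11])**.** Let $\Gamma_d=\{0,\dots,d-1\}\times\Gamma$, and call $j$ the *level* of the letter $(j,a)$. The *powers* $P_d:\Gamma^*\to\Gamma_d^*$, written $\mathtt{cfpow}^{(d)}_\Gamma$ in [11], are defined by $P_0(w)=\varepsilon$ and
$$P_{d+1}(w)=(d,w[1])\,P_d(w)\,(d,w[2])\,P_d(w)\cdots(d,w[|w|])\,P_d(w).$$
We call these copies of $P_d(w)$ the *blocks* of $P_{d+1}(w)$.

## 3 The minimization theorem

**Theorem 3.1** ([11, Theorem 7.1])**.** *For $f:\Gamma^*\to\Sigma^*$ and $k\in\mathbb N$, the following are equivalent:*

- *(i) $f$ has rank at most $k$;*
- *(ii) $f$ is cfp and $|f(w)|=O(|w|^{k+1})$;*
- *(iii) $f=g\circ P_{k+1}$ for some regular function $g$.*

*Moreover, if $f$ is cfp and $\mathrm{rk}(f)\ge1$, there are inputs $s_n$ with $|s_n|=O(n)$ and $|f(s_n)|\ge n^{\mathrm{rk}(f)+1}$. In particular, $|s_n|\to\infty$ and $|f(s_n)|=\Omega(|s_n|^{\mathrm{rk}(f)+1})$.*

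We follow the cycle (i) ⇒ (ii) ⇒ (iii) ⇒ (i). The first implication is immediate, the last is treated in §3.1, and the middle one occupies §3.2 and §3.3.

### 3.1 Regular functions of powers

Let $\mathcal R_d$ be the class of functions $g\circ P_d$ with $g$ regular. Thus $\mathcal R_0$ consists of the constant functions.

**Lemma 3.2.** *Let $d\in\mathbb N$.*

- *(a) $\mathcal R_d$ contains the constant functions and is closed under concatenation.*
- *(b) If $h$ is regular and every $f_i$ is in $\mathcal R_d$, then $\mathrm{CbS}(h,(f_i)_i)\in\mathcal R_{d+1}$.*
- *(c) If $d\ge1$, then $\mathcal R_d$ is closed under regular conditionals.*

*Proof.* Items (a) and (c) follow from Fact 2.2. For (c), note that the letters of level $d-1$ in $P_d(w)$ spell $w$, so a regular test on $w$ is a regular test on $P_d(w)$.

For (b), write $f_i=g_i\circ P_d$ with $g_i$ regular. We describe a 2DFT meant to read $P_{d+1}(w)$. If there is no letter of level $d$, it prints the required value for $w=\varepsilon$. Otherwise it simulates a 2DFT for $h$ on the letters of level $d$, skipping the others.

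When the simulated machine prints $i$, the head is on some $(d,w[j])$. We suspend the simulation and run a 2DFT for $g_i$ on the block that follows. The two symbols bordering this block serve as end markers, and the direction of the last move tells which is which. This prints $f_i(w)$. We then walk back to $(d,w[j])$ and resume. The suspended state and any letters still to be processed fit in the finite control. The machine halts on every input, because those for $h$ and the $g_i$ do. ∎

**Lemma 3.3.** *For $d\ge1$, every function in $\mathcal R_d$ has rank at most $d-1$.*

*Proof.* We use induction on $d$. The case $d=1$ holds because $P_1$ only renames letters. For the step, consider $g\circ P_{d+1}$, where $g$ is computed by a 2DFT $\mathcal T$. Let $E$ be the set of entries of $\mathcal T$, and let $\mu$ be given by Fact 2.1.

For $e\in E$ and $z\in\Gamma_d^*$, let $g_e(z)$ be what $\mathcal T$ prints between entering $z$ by $e$ and leaving it. Put $g_e(z)=\varepsilon$ if $z$ is empty or $\mathcal T$ never leaves. The function $g_e$ is regular: compute $\mu(z)$ to exclude these two cases, then simulate $\mathcal T$. By induction, $f_e=g_e\circ P_d$ has rank at most $d-1$.

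Next, for $j\le d$, the map $m_j:w\mapsto\mu(P_j(w))$ takes each of its values on a regular language. Indeed, $m_0$ is constant, and on the set where $m_j$ equals $m$, the map $m_{j+1}$ agrees with the morphism defined by $a\mapsto\mu((j,a))\,m$.

A 2DFT reading $w$ can therefore find $m_d(w)$ in a first pass, and with it the exit table shared by all blocks of $P_{d+1}(w)$. It then simulates $\mathcal T$ on $P_{d+1}(w)$, letting $w[j]$ stand for $(d,w[j])$, as follows.

- Outside the blocks, it prints what $\mathcal T$ prints.
- When $\mathcal T$ steps into a block by the entry $e$, it prints the letter $e$. The exit table tells it in which state, and on which of the two bordering symbols, $\mathcal T$ comes out. These two symbols are neighbours in $\triangleright w\triangleleft$, so the simulation can continue.

Since $\mathcal T$ halts, this defines a regular function $h:\Gamma^*\to(\Sigma\sqcup E)^*$. For $c\in\Sigma$, let $f_c$ be the constant $c$. Then $g\circ P_{d+1}=\mathrm{CbS}(h,(f_i)_{i\in\Sigma\sqcup E})$, which has rank at most $d$. ∎

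### 3.2 Pumping all frequent letters at once

**Lemma 3.4.** *For every regular $G:\Gamma^*\to\Delta^*$, there is $B\in\mathbb N$ with the following property. For every non-empty $w$, there are words $s_n$ of length $O(n)$ such that, for all $c\in\Delta$ and $n\in\mathbb N$,*
$$|G(s_n)|_c\ge|G(w)|_c,\qquad\text{and}\qquad |G(s_n)|_c\ge n\ \text{ if }\ |G(w)|_c>B .$$

*Proof.* Apply Fact 2.1 to a 2DFT for $G$, and let $\lambda(l,a,r)$ be the word that item (b) associates with $(l,a,r)\in M\times\Gamma\times M$. Form a directed multigraph on the vertex set $M\times M$. Each triple $(l,a,r)$ is an edge
$$(l,\ \mu(a)r)\longrightarrow(l\mu(a),\ r),$$
which *reads* $a$ and *produces* $\lambda(l,a,r)$. Call a non-empty path *complete* if it starts in $\{1\}\times M$ and ends in $M\times\{1\}$.

Every non-empty word $a_1\cdots a_m$ is read by exactly one complete path, whose $j$-th edge is $(\mu(a_1\cdots a_{j-1}),a_j,\mu(a_{j+1}\cdots a_m))$. Indeed, the left components are forced from the start of the path, and the right components from its end. Hence $|G(a_1\cdots a_m)|_c$ is the number of letters $c$ produced along this path.

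Let $B=\sum_{l,a,r}|\lambda(l,a,r)|$, and let $\pi$ be the complete path reading $w$. If $|G(w)|_c>B$, then $\pi$ takes some edge producing a $c$ at least twice. So $\pi$ contains a closed subpath $\pi_c$ that produces at least one $c$.

For every such $c$, insert $n$ extra turns of $\pi_c$ at the point of $\pi$ where $\pi_c$ begins. It does not matter whether the $\pi_c$ overlap, since inserting a closed path at its base vertex always gives a path. The result is a complete path of length at most $(1+n|\Delta|)\,|w|$. It retains every step of $\pi$ and produces each of these letters $c$ at least $n$ times. Let $s_n$ be the word it reads. ∎

### 3.3 Call trees

It is convenient to let a single regular function list the calls of all subroutines.

**Definition 3.5.** A *call tree* consists of a finite rooted tree with at least two nodes, a labelling of its leaves by letters of $\Sigma$, and a regular function $G:\Gamma^*\to\Delta^*$, where $\Delta$ is the set of non-root nodes.

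Each node $x$ computes a function $f_x:\Gamma^*\to\Sigma^*$. A leaf computes the constant given by its label. An inner node computes
$$f_x=\mathrm{CbS}(G,(f_{x,y})_{y\in\Delta}),\qquad f_{x,y}=\begin{cases}f_y&\text{if $y$ is a child of $x$,}\\ \text{the constant }\varepsilon&\text{otherwise.}\end{cases}$$
The call tree computes the function of its root.

Every cfp function has a call tree (we may take all output alphabets to be non-empty). For a regular function, use a root with one leaf per output letter. For $\mathrm{CbS}(h,(f_i)_i)$, take a tree for $h$ and replace each leaf labelled $i$ by a fresh copy of a tree for $f_i$. Let $G$ be the concatenation of the regular functions of all these pieces. Their alphabets are disjoint, so the pieces do not interfere. Each copy still computes its $f_i$, and the root computes $h(w)$ with every $i$ replaced by $f_i(w)$.

Fix a call tree computing $f$, and let $B$ be given by Lemma 3.4 for its function $G$. A *branch below $x$* is a sequence $y_1,\dots,y_r$ that descends, child by child, from a child of $x$ to a leaf. The only branch below a leaf is the empty one. Unfolding the definition gives
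$$|f_x(w)|=\sum_{\substack{y_1,\dots,y_r\\ \text{branch below }x}}|G(w)|_{y_1}\cdots|G(w)|_{y_r}.\tag{1}$$

**Definition 3.6.** On a non-empty input $w$, a node $y$ is *heavy* if $|G(w)|_y>B$. A branch is *active* if all its nodes occur in $G(w)$, and its *weight* is its number of heavy nodes. The *degree* $D$ is the largest weight of an active branch below the root, over all non-empty inputs. If there is no such branch, $D=0$.

**Example 3.7.** Let the root have one child $x$, whose only child is a leaf $y$. Put $G(w)=x^{|w|_a}y^{|w|_b}$ for $w\in\{a,b\}^*$. Then $|f(w)|=|w|_a\,|w|_b$ and $D=2$.

Now redefine $G$ to be $\varepsilon$ outside $a^*b\cup ab^*$. Each of $x$ and $y$ is still called unboundedly often, but they are never heavy on the same input. So $D=1$, and $f$ is indeed regular.

The next two propositions bound $f$ from both sides in terms of $D$.

**Proposition 3.8.** *If $D\ge1$, there are inputs $s_n$ with $|s_n|=O(n)$ and $|f(s_n)|\ge n^D$.*

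*Proof.* Choose an input $w$ with an active branch of weight $D$ below the root, and apply Lemma 3.4 to $w$. In formula (1) for $s_n$, the term of this branch has all its factors at least $1$, and $D$ of them at least $n$. ∎

**Proposition 3.9.** *We have $f\in\mathcal R_d$ for every $d\ge\max(D,1)$.*

*Proof.* The *profile* of a non-empty input $w$ is the pair $(H,\ell)$, where $H$ is its set of heavy nodes and $\ell$ is $G(w)$ with the letters of $H$ erased. There are finitely many profiles, since $|\ell|\le B|\Delta|$. Having a given profile is a regular condition on $G(w)$, hence on $w$ by Fact 2.2.

By Lemma 3.2(a) and (c), we may thus treat the empty input and each profile separately. Fix the set $L$ of inputs with a given profile $(H,\ y_1\cdots y_m)$. It suffices to show that $f$ agrees on $L$ with a function of $\mathcal R_d$. Note that the active branches and their weights are the same for all $w\in L$.

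For $0\le t\le m$, let $u_t(w)\in H^*$ consist of those letters of $G(w)$ that lie in $H$ and are preceded by exactly $t$ letters outside $H$. A one-way transducer extracts $u_t(w)$ from $G(w)$, so $u_t$ is regular. On $L$ we have $G=u_0\cdot y_1\cdot u_1\cdots y_m\cdot u_m$. Therefore every inner node $x$ satisfies, on $L$,
$$f_x=F_0\cdot f_{x,y_1}\cdot F_1\cdots f_{x,y_m}\cdot F_m,\qquad\text{where }F_t=\mathrm{CbS}(u_t,(f_{x,y})_{y\in H}).\tag{2}$$

We prove the following by induction from the leaves. Taking for $x$ the root and $e=d$ then finishes the proof.

> **Claim.** Let $e\in\mathbb N$. If every active branch below $x$ has weight at most $e$, then $f_x$ agrees on $L$ with a function of $\mathcal R_e$.

A leaf computes a constant. For an inner node $x$, by Lemma 3.2(a), it is enough to treat each factor of (2).

- *The factors $f_{x,y_t}$.* If $y_t$ is not a child of $x$, this factor is constant. Otherwise, since $y_t$ occurs in $G(w)$, every active branch below $y_t$ extends to an active branch below $x$. So it has weight at most $e$, and the induction hypothesis applies.
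- *The factors $F_t$.* Let $y\in H$ be a child of $x$. Every active branch below $y$ extends to an active branch below $x$ whose weight is larger by one.
  - If $e=0$, there is thus no active branch below $y$. By (1), $f_y$ equals $\varepsilon$ on $L$. This holds for all such $y$, so $F_t$ equals $\varepsilon$ on $L$.
  - If $e\ge1$, the induction hypothesis shows that every such $f_y$ agrees on $L$ with a function of $\mathcal R_{e-1}$. By Lemma 3.2(b), $F_t$ agrees on $L$ with a function of $\mathcal R_e$. ∎

### 3.4 Conclusion of the proof

*Proof of Theorem 3.1.*

(i) ⇒ (ii). A function of rank at most $k$ is cfp by definition. The bound follows by induction on $k$ from the linear growth of regular functions and the inequality $|\mathrm{CbS}(h,(f_i)_i)(w)|\le|h(w)|\cdot\max_i|f_i(w)|$.

(ii) ⇒ (iii). Take a call tree for $f$, of degree $D$. If $D\ge k+2$, Proposition 3.8 gives $n^{k+2}\le|f(s_n)|=O(n^{k+1})$, which is impossible. So $D\le k+1$, and $f\in\mathcal R_{k+1}$ by Proposition 3.9.

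(iii) ⇒ (i). This is Lemma 3.3.

Finally, for any cfp function $f$, Proposition 3.9 and Lemma 3.3 give $\mathrm{rk}(f)+1\le\max(D,1)$. If $\mathrm{rk}(f)\ge1$, this forces $D\ge\mathrm{rk}(f)+1$, and Proposition 3.8 supplies the inputs $s_n$. Their lengths tend to infinity because the lengths $|f(s_n)|$ do. ∎

**Remark 3.10.** Proposition 3.8 and (i) ⇒ (ii) give the reverse inequality, so $\mathrm{rk}(f)=\max(D,1)-1$. One can compute $D$ by testing, for each candidate profile, whether its regular language of inputs is empty. All the constructions above are effective, so we also recover the result of [6] that a presentation of minimal rank can be computed.

## 4 Closure under composition

The other generating theorem of [11] now follows. Let $\mathtt{cfsquaring}_\Gamma$ map $w$ to $\underline{w[1]}\,w\,\underline{w[2]}\,w\cdots\underline{w[|w|]}\,w$, where underlined letters come from a disjoint copy of $\Gamma$. We use one further classical result, due to Chytil and Jákl [4]: *the composite of two regular functions is regular*.

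**Corollary 4.1** ([11, Theorem 6.1])**.** *The cfp functions are exactly the composites of regular functions and functions $\mathtt{cfsquaring}_\Gamma$. In particular, they are closed under composition.*

*Proof.* Let $f'$ be cfp, and write $f'=g\circ P_d$ by Theorem 3.1. If $f$ is regular, then $f\circ f'=(f\circ g)\circ P_d$ is cfp, by [4] and Theorem 3.1. The case of an arbitrary cfp function $f$ follows by induction on its construction, since
$$\mathrm{CbS}(h,(f_i)_i)\circ f'=\mathrm{CbS}(h\circ f',(f_i\circ f')_i).$$
Also, $\mathtt{cfsquaring}_\Gamma$ is $P_2$ up to a renaming of letters, so it is cfp. Hence all the composites in the statement are cfp.

Conversely, by Theorem 3.1 it suffices to express each $P_d$, for $d\ge1$, as such a composite. The function $P_1$ is regular. For $z=P_d(w)$, the word $\mathtt{cfsquaring}_{\Gamma_d}(z)$ has one factor $\underline c\,z$ for each successive letter $c$ of $z$. A one-way transducer can replace this factor by $(d,a)\,z$ when $c=(d-1,a)$, and erase it otherwise. The result is $P_{d+1}(w)$. ∎

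## 5 Further topics

**Visible pebbles.** The absence of comparisons enters through formula (1): the number of calls made by a subroutine does not depend on where it was itself called. This fails as soon as a subroutine can see its calling position. Our proof therefore does not cover the theorem of [6] on last pebble transducers. We leave open whether a threshold argument, applied to inputs with one marked position, can replace factorization forests there too.

## A Details for §2.1

**Fact 2.1.** The exit tables of $z$ and $z'$ determine that of $zz'$: follow the head back and forth across their common border. So having the same exit table, with $\varepsilon$ in a class of its own, is a congruence of finite index on $\Gamma^*$. Let $\mu$ be the quotient map. This gives (a).

For (b), consider the tape $\triangleright uav\triangleleft$. The state of the first visit to $a$ is determined by $\mu(u)$. After each visit, the classes $\mu(u)$ and $\mu(v)$ determine whether the head comes back, and in which state. So $(\mu(u),a,\mu(v))$ determines the sequence of states in which $a$ is visited, and hence what is printed there.

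**Fact 2.2.** A halting run never repeats a pair (state, position), so it has linear length. A 2DFT can feed its output to a one-way machine kept in its finite control. If that machine is a transducer, we get closure under postcomposition. If it is an automaton for $K$, we get a two-way automaton for $g^{-1}(K)$, which is therefore regular [12]. For a concatenation, run the first machine, rewind, and run the second. For a regular conditional, test the input in a first pass, rewind, and run the appropriate machine.
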